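\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\Qbar{\overline{\QQ}}
\newcommand\kbar{\overline{\kappa}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\newcommand\mm{\mathfrak{m}}
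\newcommand\fQ{\mathfrak{Q}}

\title[Well-defined orbits]{Well-defined orbits for finitely many rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dominant rational self-map of a variety over an algebraically closed field always has a closed point with a well-defined orbit. We determine the fields over which this remains true for finitely many maps at once: in dimension $n\geq 2$, they are the fields of Kronecker dimension at least $n$. In particular, the statement fails over $\Qbar$ for the group generated by three explicit birational transformations of the plane, and it holds for all surfaces over $\overline{\QQ(t)}$. The negative half rests on a procedure which moves any algebraic point of the affine plane to the origin by elementary polynomial maps with integer coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
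This paper answers the following question for every dimension and every algebraically closed field.

\begin{question}\label{question}
Fix an algebraically closed field $k$ and an integer $n\geq 2$. Given a variety $X$ of dimension $n$ over $k$ and dominant rational maps $f_1,\ldots,f_m\colon X\dashrightarrow X$, is there always a point of $X(k)$ whose orbit under $f_1,\ldots,f_m$ is well defined?
\end{question}

Here a point $x$ of $X(k)$ has a \emph{well-defined orbit} if it belongs to a set $S\subset X(k)$ such that each $f_i$ is defined at every point of $S$ and maps $S$ into $S$. The smallest such set is the \emph{orbit} of $x$. In other words, we can apply the maps $f_i$ to $x$ one after another, in any order, without meeting a point of indeterminacy. The notion depends only on the semigroup generated by the $f_i$. If this semigroup is a group $\Gamma\subset\Bir(X)$, it says that every element of $\Gamma$ is a local isomorphism at $x$. We believe that the question for groups goes back to Xie, although we know no printed source for it.

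The points without a well-defined orbit lie in a countable union of proper closed subsets. The answer is therefore positive if $k$ is uncountable. It is also positive if $k$ has transcendence degree at least $n$ over a field of definition of $X$ and the $f_i$, since $X(k)$ then contains a generic point. Neither argument applies over $\Qbar$, or over $\overline{\QQ(t)}$ when the maps involve $t$. For one map, the answer is known.

\begin{theorem}[Amerik, Xie]\label{thm:amerik}
Let $f$ be a dominant rational self-map of a variety $X$ over an algebraically closed field $k$. Then every dense open subset of $X$ contains the well-defined orbit of a $k$-point.
\end{theorem}

Over $\Qbar$ this is due to Amerik \cite{Amerik}, who also finds an infinite orbit when $f$ has infinite order. The statement for arbitrary $k$ is \cite[Proposition~4.1]{XieRemarks}, and cyclic subgroups of $\Bir(X)$ in characteristic zero are treated in \cite{XiePeriodic}. Amerik lifts a periodic point from a finite field, where it exists by Hrushovski's theorem \cite{Hrushovski}. Several maps need not have a common finite orbit modulo any prime, so this method does not extend to them.

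\subsection{The threshold}
The \emph{Kronecker dimension} of a field $F$ is
\[
\delta(F)=\begin{cases}\trdeg(F/\FF_p)&\text{if $F$ has characteristic $p>0$,}\\ 1+\trdeg(F/\QQ)&\text{if $F$ has characteristic zero.}\end{cases}
\]
Our main result says that this number decides Question \ref{question}.

\begin{theorem}[Sharp threshold]\label{thm:main}
Let $k$ be an algebraically closed field and let $n\geq 2$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item We have $\delta(k)\geq n$.
\item Every finite set of dominant rational self-maps of an $n$-dimensional variety over $k$ admits a $k$-point with a well-defined orbit.
\item Every finitely generated subgroup of $\Bir(\PP^n_k)$ admits a point of $\PP^n(k)$ with a well-defined orbit.
\end{enumerate}
\end{theorem}

Clearly (ii) implies (iii). The other two implications are Theorems \ref{thm:existence} and \ref{thm:no-orbit} below.

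\subsection{Existence of orbits}
The hypothesis in the positive half concerns $k$ alone. In particular, $k$ may be algebraic over the field of definition of the maps.

\begin{theorem}[Existence]\label{thm:existence}
Let $X$ be a variety of dimension $n\geq 1$ over an algebraically closed field $k$ with $\delta(k)\geq n$, and let $f_1,\ldots,f_m$ be dominant rational self-maps of $X$. Then every dense open subset of $X$ contains the well-defined orbit of a $k$-point.
\end{theorem}

Like Amerik, we reduce modulo a prime and then lift. In place of a periodic point we use the generic point of a divisor whose field of constants has degree divisible by a large prime.

\subsection{Groups without orbits}
Let $x_1,\ldots,x_n$ be affine coordinates on $\PP^n_k$. For a finitely generated subring $A\subset k$, let $\Gamma_n(A)\subset\Bir(\PP^n_k)$ be generated by the group $\GL_n(\ZZ)$ of monomial transformations and the translations
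\[
\tau_a(x_1,\ldots,x_n)=(x_1+a,x_2,\ldots,x_n),\qquad a\in A.
\]
For $n\geq 2$ this group is finitely generated (Lemma \ref{lem:generation}).

\begin{theorem}[Non-existence]\label{thm:no-orbit}
Let $n\geq 2$, and let $k$ be an algebraically closed field with $\delta(k)\leq n-1$. Let $A\subset k$ be a finitely generated subring such that $k$ is algebraic over $\Frac A$. Then no point of $\PP^n(k)$ has a well-defined orbit under $\Gamma_n(A)$.
\end{theorem}

Such a subring always exists: take the ring generated by a transcendence basis of $k$. The case $n=2$ and $A=\ZZ$ reads as follows.

\begin{corollary}[The plane over $\Qbar$]\label{cor:plane}
Let $\Gamma\subset\Bir(\PP^2_{\Qbar})$ be generated by
\[
(x,y)\mapsto(y,x),\qquad (x,y)\mapsto(x,xy),\qquad (x,y)\mapsto(x+1,y).
\]
At every point of $\PP^2(\Qbar)$, some element of $\Gamma$ fails to be a local isomorphism.
\end{corollary}

The dimension cannot be lowered, because rational self-maps of a smooth projective curve are morphisms.

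Corollary \ref{cor:plane} limits the possible generalisations of the Zariski dense orbit conjecture \cite{ABR}, \cite[Conjecture~7.14]{MS}. In characteristic zero, that conjecture predicts a well-defined dense orbit for every dominant rational self-map without non-constant invariant functions. Over an uncountable field, the analogue for finitely generated groups follows from a theorem of Bell, Ghioca and Reichstein \cite[Theorem~1.2]{BGR}. Over $\Qbar$ the analogue is false, already for surfaces. Indeed, a function invariant under all the maps $(x,y)\mapsto(x,x^jy)$ does not depend on $y$, so the group $\Gamma$ above has only constant invariants. Our results leave the conjecture for a single map open.

\subsection{Moving algebraic points to the origin}
We prove Theorem \ref{thm:no-orbit} by induction on $n$. The induction starts from a statement about polynomial maps.

\begin{theorem}[Contraction to the origin]\label{thm:origin}
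Let $A$ be $\ZZ$ or $\FF_p[t]$, and let $k$ be an algebraic closure of $\Frac A$. Every point of $k^2$ is sent to $(0,0)$ by some composition of the maps
\[
\omega(x,y)=(y,x),\qquad \mu(x,y)=(x,xy),\qquad \varepsilon_Q(x,y)=(x,y+Q(x))\quad (Q\in A[X]).
\]
If $A=\ZZ$ and both coordinates of the point are algebraic integers, then it suffices to use $\omega$, $\mu$ and the eight maps $\varepsilon_Q$ with $Q\in\{\pm1,\pm X,\pm X^2,\pm X^3\}$.
\end{theorem}

The statement is reminiscent of Belyi's algorithm \cite{Belyi}. The constraint is different, however: each of our maps is birational, and stays birational modulo every prime. In particular, we may not multiply a coordinate by an integer to clear a denominator. We get around this by finding a coordinate $u$ such that the ring $A[u]$ fails to be normal only at primes where $u$ is congruent to an element of $A$. The failure of this property is a condition of codimension two, and we avoid it by an elementary form of Ekedahl's sieve \cite{Ekedahl}.

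\subsection{Outline of paper}
Section \ref{section:existence} proves Theorem \ref{thm:existence} and is independent of the rest. Section \ref{section:stable} translates Theorem \ref{thm:no-orbit} into a statement about subsets of a torus and collects the tools for studying them. Theorem \ref{thm:origin} is proved in Section \ref{section:plane}. In Section \ref{section:induction} we carry out the induction on the dimension and finish the proofs of Theorems \ref{thm:no-orbit} and \ref{thm:main}.

\begin{con}
Varieties are integral, separated and of finite type over a field. A finitely generated ring is a finitely generated $\ZZ$-algebra. We use freely that $\dim A=\delta(\Frac A)$ for a finitely generated domain $A$, and that the maximal ideals of $A$ have finite residue fields. The residue field at a prime ideal or a point $\qq$ is written $\kappa(\qq)$. For a tuple $w$, the ring $A[w]$ is generated over $A$ by the entries of $w$. A finitely generated field $F$ of characteristic $p$ satisfies $\dim_F\Omega_{F/\FF_p}=\delta(F)$.
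\end{con}

\section{Fields of constants of divisors}\label{section:existence}
Let $Y$ be a variety over a finite field $\kappa$. For a point $\eta$ of $Y$, let $c(\eta)$ be the degree over $\kappa$ of the algebraic closure of $\kappa$ in $\kappa(\eta)$. The next lemma supplies an invariant set of points over a finite field.

\begin{lemma}\label{lem:divisors}
Let $h\colon Y\to\Aff^1_\kappa$ be a smooth morphism. Let $Y_1,\ldots,Y_m\subset Y$ be dense open subsets, and let $f_i\colon Y_i\to Y$ be quasi-finite $\kappa$-morphisms. Then there is a non-empty set $\Xi\subset Y_1\cap\dots\cap Y_m$ of points of codimension one such that $f_i(\Xi)\subset\Xi$ for every $i$.
\end{lemma}

\begin{proof}
Only finitely many points $\eta$ of codimension one lie outside $\bigcap_i Y_i$. Choose an integer $M$ which bounds $c(\eta)$ for these points and which also bounds the degrees of all residue field extensions of the quasi-finite morphisms $f_i$. The image of $h$ is a non-empty open set, so it contains a closed point $b$ whose degree is a prime $\ell>M$. Put
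\[
\Xi=\{\eta\in Y \mid \text{$\eta$ has codimension one and $\ell$ divides $c(\eta)$}\}.
\]
This set contains the generic points of $h^{-1}(b)$, and it lies in $\bigcap_iY_i$ because $\ell>M$.

Let $\eta\in\Xi$ and $\eta'=f_i(\eta)$. The extension $\kappa(\eta)/\kappa(\eta')$ is finite, so $\eta'$ has codimension one. Adjoining the constants of $\kappa(\eta)$ to $\kappa(\eta')$ gives an extension of degree $c(\eta)/c(\eta')$. This integer is therefore at most $M$, and hence prime to $\ell$. It follows that $\ell$ divides $c(\eta')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $U\subset X$ be a dense open subset. After shrinking it, we may suppose that $U$ is affine and has a smooth morphism $h\colon U\to\Aff^1_k$. Choose dense open subsets $U_i\subset U$ on which the $f_i$ are quasi-finite morphisms $U_i\to U$.

We spread these data out over a finitely generated subring $A\subset k$. As $\delta(k)\geq n$, we can enlarge $A$ so that $r=\dim A\geq n$. After inverting an element of $A$, the ring $A$ is regular and we have
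\begin{itemize}
\item a smooth affine model $\mathcal U$ of $U$ over $A$, with geometrically irreducible fibres of dimension $n$;
\item a smooth morphism $h\colon\mathcal U\to\Aff^1_A$;
\item open subschemes $\mathcal U_i\subset\mathcal U$ meeting every fibre, and quasi-finite $A$-morphisms $f_i\colon\mathcal U_i\to\mathcal U$ which give the original maps over $k$.
\end{itemize}
Let $s$ be a closed point of $\Spec A$, with residue field $\kappa$. Lemma \ref{lem:divisors} gives a set $\Xi$ of points of the fibre $\mathcal U_s$.

The local ring of $A$ at $s$ is regular of dimension $r$. The order of vanishing at $s$ is therefore a valuation of $\Frac A$ whose residue field is purely transcendental of degree $r-1$ over $\kappa$. Extend this valuation to $k$, and let $V\subset k$ be its valuation ring. Since $k$ is algebraically closed, $V$ is henselian and its residue field $\widetilde k$ is algebraically closed. Moreover, $\trdeg(\widetilde k/\kappa)\geq n-1$.

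Let $S\subset\mathcal U(V)$ be the set of $A$-morphisms $\Spec V\to\mathcal U$ which send the closed point into $\Xi$. For $\eta\in\Xi$, the field $\kappa(\eta)$ has transcendence degree $n-1$ over $\kappa$, so it embeds into $\widetilde k$ over $\kappa$. The resulting point of $\mathcal U(\widetilde k)$ lifts to $\mathcal U(V)$ by smoothness. Thus $S$ is non-empty. As $V$ is local and $\Xi\subset\mathcal U_i$, every element of $S$ factors through $\mathcal U_i$. As $f_i(\Xi)\subset\Xi$, we have $f_i(S)\subset S$. Viewing $S$ as a subset of $U(k)$, we see that each of its points has a well-defined orbit contained in $U$.
\end{proof}

\section{Stable subsets of tori}\label{section:stable}

\subsection{From orbits to stable sets}
We begin with finite generation. Subgroups of the plane Cremona group generated by maps of this shape also appear in the work of Cornulier \cite{Cornulier}.

\begin{lemma}\label{lem:generation}
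If $n\geq2$, then $\Gamma_n(A)$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be generated by $\GL_n(\ZZ)$ and the $\tau_a$, where $a$ runs through $1$ and a finite set of ring generators of $A$. The group $\Gamma'$ is finitely generated, and the set of $a\in A$ with $\tau_a\in\Gamma'$ is an additive subgroup. We show that this set is closed under products.

Suppose that $\tau_a,\tau_b\in\Gamma'$. Permuting coordinates, we find that $x_2\mapsto x_2+a$ lies in $\Gamma'$. Its conjugate by $x_2\mapsto x_1x_2$ is the map $\varepsilon\colon x_2\mapsto x_2+ax_1$. The commutator $\varepsilon^{-1}\tau_b^{-1}\varepsilon\tau_b$ is $x_2\mapsto x_2+ab$. Hence $\tau_{ab}\in\Gamma'$, and so $\Gamma'=\Gamma_n(A)$.
\end{proof}

\begin{definition}[Stable sets]
Let $A$ be a subring of a field $F$, and let $n\geq1$. A subset $S\subset(F^\times)^n$ is \emph{$A$-stable} if it is mapped into itself by every monomial transformation in $\GL_n(\ZZ)$ and by every translation $\tau_a$ with $a\in A$.
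\end{definition}

If $S$ is $A$-stable and $F'\subset F$ is a subfield containing $A$, then $S\cap(F')^n$ is $A$-stable as well.

\begin{lemma}\label{lem:torus}
Let $n\geq 2$. If a point of $\PP^n(k)$ has a well-defined orbit $S$ under $\Gamma_n(A)$, then $S$ is an $A$-stable subset of $(k^\times)^n$.
\end{lemma}

\begin{proof}
The involution $(x_1,\ldots,x_n)\mapsto(x_1^{-1},\ldots,x_n^{-1})$ is defined on $S$ and preserves $S$. It is therefore a local isomorphism at every point of $S$. On the other hand, it contracts each of the $n+1$ coordinate hyperplanes of $\PP^n$. Thus $S\subset(k^\times)^n$, and the assertion follows.
\end{proof}

\subsection{The ring attached to a projection}
Let $n\geq 2$ and let $S\subset(F^\times)^n$ be $A$-stable. The projection $S'$ of $S$ to the first $n-1$ coordinates is again $A$-stable. For $w\in S'$, let $O(w)$ be the smallest $A$-stable subset of $S'$ containing $w$, and let $R(w)$ be the $A$-algebra generated by the coordinates of all points of $O(w)$. These coordinates are units of $R(w)$, and
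\[
A[w]\subset R(w)\subset\Frac A[w].
\]

\begin{lemma}\label{lem:ring}
Let $w\in S'$. The set $Y=\{y\in F\mid (w,y)\in S\}$ is mapped into itself by
\[
y\mapsto y^{-1},\qquad y\mapsto y+r\quad(r\in R(w)),\qquad y\mapsto c^2y\quad(c\in R(w)^\times).
\]
In particular, $Y$ is disjoint from $R(w)$.
\end{lemma}

\begin{proof}
By definition, $Y$ is preserved by inversion and by adding elements of $A$. Monomial transformations and translations of the first $n-1$ coordinates are bijections of $S$ which fix the last coordinate. Hence $Y=\{y\mid(w',y)\in S\}$ for every $w'\in O(w)$. Consequently $Y$ is preserved by multiplication and division by any product $u$ of coordinates of points of $O(w)$. For $a\in A$ we have $y+au=u(y/u+a)$, and the elements $au$ generate $R(w)$ as an additive group. So $Y+R(w)\subset Y$.

It follows that $Y\subset\PP^1(F)$ is preserved by the M\"obius transformations $y\mapsto y+r$ and $y\mapsto(y^{-1}+r)^{-1}$ for $r\in R(w)$. These correspond to the elementary $2\times2$ matrices over $R(w)$, and $\mathrm{diag}(c,c^{-1})$ is a product of such matrices. This gives the third operation. The last assertion holds because $0\notin Y$.
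\end{proof}

As $S$ is invariant under permutations, Lemma \ref{lem:ring} applies to any coordinate in place of the last one. In particular, \emph{adding to one coordinate a polynomial over $A$ in the other coordinates preserves $S$}. We use this without further comment.

\begin{lemma}\label{lem:reduction}
Let $w\in S'$ and let $\mm$ be a non-zero prime ideal of $R(w)$. Put $\qq=\mm\cap A[w]$ and $\pp=\mm\cap A$. Then $\qq\neq0$, and $(\kappa(\qq)^\times)^{n-1}$ has a non-empty $(A/\pp)$-stable subset.
\end{lemma}

\begin{proof}
The first statement holds because $R(w)\subset\Frac A[w]$. All coordinates of points of $O(w)$ are units of $R(w)$, so the reduction of $O(w)$ modulo $\mm$ is an $(A/\pp)$-stable subset of $(\kappa(\mm)^\times)^{n-1}$. Its intersection with $\kappa(\qq)^{n-1}$ is stable and contains the reduction of $w$.
\end{proof}

\subsection{General position}
Inseparable extensions will occur as residue fields even when $k$ has characteristic zero. We therefore record the primitive element theorem in the following form.

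\begin{lemma}\label{lem:primitive}
Let $L$ be a field, and let $C=C_1\times\dots\times C_s$ be a product of finite field extensions of $L$ with $\dim\Omega_{C_j/L}\leq 1$ for all $j$. If $C=L[x,y]$, then $C=L[x+\lambda y]$ for all but finitely many $\lambda\in L$.
\end{lemma}

\begin{proof}
Put $u=x+\lambda y$. Two distinct $L$-algebra homomorphisms $C\to\overline L$ agree on $u$ for at most one $\lambda$. If $\Omega_{C_j/L}\neq0$, then $du$ vanishes in this space for at most one $\lambda$, because $dx$ and $dy$ span it. Exclude these values of $\lambda$, and let $u_j$ be the image of $u$ in $C_j$. Then $C_j/L(u_j)$ is separable and has separable degree one, so $C_j=L(u_j)$. The minimal polynomials of the $u_j$ have no roots in common, and the Chinese remainder theorem gives $C=L[u]$.
\end{proof}

To meet finitely many conditions at different primes, we use a lemma of B.~H.~Neumann \cite{Neumann}.

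\begin{lemma}[Neumann]\label{lem:neumann}
No group is a finite union of cosets of subgroups of infinite index.
\end{lemma}

\section{Contracting points of the plane}\label{section:plane}
In this section we prove Theorem \ref{thm:origin}. Let $\mathcal M_0$ be the monoid of endomorphisms of $\Aff^2_A$ generated by $\omega$, $\mu$ and the $\varepsilon_Q$ with $Q(0)=0$. Its elements fix the origin. Moreover, over any field which is an $A$-algebra,
\begin{equation}\label{eq:immersion}
\text{every $\varphi\in\mathcal M_0$ is an open immersion on the complement of $\varphi^{-1}(0,0)$.}
\end{equation}
Indeed, this holds for the generators, since $\mu^{-1}(0,0)=\{x=0\}$, and it passes to compositions of maps fixing the origin.

\subsection{Finite fields}

\begin{lemma}\label{lem:finite}
Every point of $\overline{\FF}_p^{\,2}$ is sent to $(0,0)$ by a composition of $\omega$, $\mu$ and $\varepsilon_{-X}$.
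\end{lemma}

\begin{proof}
A point with a zero coordinate is sent to the origin by $\mu$ or by $\mu\circ\omega$. Any other point has the form $(g^i,g^j)$, where $g$ is a root of unity and $i,j\geq1$. The map $\mu$ permutes the finite set $\langle g\rangle^2$, so its inverse on this set is one of its positive powers. We can therefore run the subtractive Euclidean algorithm on the exponents, using only $\omega$ and $\mu$. It ends at a point $(g^e,g^e)$, which $\varepsilon_{-X}$ sends to $(g^e,0)$.
\end{proof}

\subsection{Good primes}
From now on $A$ is $\ZZ$ or $\FF_p[t]$, and $K=\Frac A$. Fix $z_0\in k^2$ and put $F=K(z_0)$. We have $\dim\Omega_{F/K}\leq1$. By Lemma \ref{lem:primitive}, after applying some $\varepsilon_{\lambda X}$ we may suppose that the second coordinate $\theta$ of $z_0$ generates $F$ over $K$.

Let $\sigma_1,\ldots,\sigma_d\colon F\to k$ be the $K$-embeddings. The minimal polynomial of $\theta$ is
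\[
g(X)=\prod_{i=1}^d(X-\sigma_i\theta)^e,
\]
where $e$ is the inseparable degree of $F/K$. If $e>1$, then $g'=0$, and we let $\partial$ be the $K$-derivation of $F$ with $\partial\theta=1$. Let $I$ consist of the pairs $(i,j)$ with $1\leq i<j\leq d$ and, if $e>1$, also of the pairs $(i,i)$. For $\iota\in I$ we define a $K$-linear map $\Delta_\iota\colon F\to k$ by
\[
\Delta_{(i,j)}(u)=\sigma_iu-\sigma_ju\quad(i<j),\qquad\Delta_{(i,i)}(u)=\sigma_i(\partial u).
\]
As in the proof of Lemma \ref{lem:primitive}, an element $u$ generates $F$ over $K$ if and only if $\Delta_\iota(u)\neq0$ for all $\iota\in I$.

For non-zero $N\in A$, let $\overline A$ be the integral closure of $A[1/N]$ in $k$. We choose $N$ so that
\begin{itemize}
\item $g$ has coefficients in $A[1/N]$, and both coordinates of $z_0$ lie in $B=A[1/N][\theta]$;
\item the elements $\Delta_\iota(\theta)$, $\iota\in I$, are units of $\overline A$;
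\item every maximal ideal $\pp$ of $A$ with $\#(A/\pp)\leq d^2$ contains $N$.
\end{itemize}
Call a maximal ideal $\pp$ of $A$ \emph{good} if $N\notin\pp$. Let $\mathcal V$ be the finite set of places of $F$ above the other maximal ideals of $A$.

For every good $\pp$, with residue field $\kappa$, we fix an extension $\rho_\pp\colon\overline A\to\kbar$ of the reduction map, and we put $\pi_i=\rho_\pp\circ\sigma_i\colon B\to\kbar$. The elements $\pi_i(\theta)$ are distinct, so
\begin{equation}\label{eq:fibre}
B\otimes_A\kbar=\prod_{i=1}^d\kbar[X]/(X-\pi_i\theta)^e.
\end{equation}
In particular, $\pi_1,\ldots,\pi_d$ are all the $A$-algebra homomorphisms $B\to\kbar$. Note that $\partial B\subset B$ when $e>1$, and that $\Delta_\iota(B)\subset\overline A$ in all cases.

We call the points $\varphi(z_0)$ with $\varphi\in\mathcal M_0$ \emph{reachable}. They lie in $B^2$. If the construction below arrives at the origin, we stop, as there is nothing left to prove. By \eqref{eq:immersion}, every reachable point other than the origin generates $F$ over $K$.

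\subsection{Choosing a coordinate}
We first deal with the places in $\mathcal V$, and we make the chords between the conjugates of our point pairwise non-parallel.

\begin{lemma}\label{lem:prepare}
There is a reachable point $(x,y)$ which is either the origin or has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $v\in\mathcal V$, either $\max(|x|_v,|y|_v)<1$ or $|x|_v>\max(1,|y|_v)$.
\item All $\Delta_\iota(y)$ are non-zero, and the quotients $\Delta_\iota(x)/\Delta_\iota(y)$, $\iota\in I$, are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a reachable point is integral at some $v\in\mathcal V$. The residue field of $v$ is finite, so by Lemma \ref{lem:finite} we can move the point to one which reduces to the origin at $v$. Once this holds at $v$, it continues to hold after applying any element of $\mathcal M_0$. After at most $\#\mathcal V$ such steps we arrive at a point $(x,y)$ which, at each $v\in\mathcal V$, either reduces to the origin or is not integral. We may suppose that $(x,y)\neq(0,0)$.

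The automorphisms $\varepsilon_{\lambda X}$ preserve this alternative. By Lemma \ref{lem:primitive} we may thus also suppose that $F=K(y)$. Then all $\Delta_\iota(y)$ are non-zero, and the elements $y_i=\sigma_iy$ are distinct.

Choose $D\geq4$ such that $|y|_v^D>|x|_v$ for every $v\in\mathcal V$ with $|y|_v>1$. For any $c_2,c_3\in A$, the point
\[
(x+y^D+c_3y^3+c_2y^2,\ y)
\]
is reachable and satisfies (a). Its quotient with index $\iota=(i,j)$ is
\[
\frac{\Delta_\iota(x+y^D)}{\Delta_\iota(y)}+c_3(y_i^2+y_iy_j+y_j^2)+c_2(y_i+y_j),
\]
also when $i=j$. The coefficients of $c_2$ and $c_3$ determine $y_i+y_j$ and $y_iy_j$, and hence $\iota$. So the quotients are pairwise distinct affine functions of $(c_2,c_3)$. Since $A$ is infinite, some choice of $c_2,c_3\in A$ gives (b).
\end{proof}

Fix a reachable point $(x,y)$ satisfying (a) and (b). Let $u\in B$ and let $\pp$ be good. We say that $\iota=(i,j)\in I$ is a \emph{collision} of $u$ at $\pp$ if $\rho_\pp(\Delta_\iota u)=0$, and we call $\pi_i(u)$ its \emph{value}. Thus a collision means $\pi_i(u)=\pi_j(u)$ when $i<j$, and $\pi_i(\partial u)=0$ when $i=j$.

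\begin{lemma}\label{lem:collisions}
There is a $\lambda\in A$ such that $u=x+\lambda y$ generates $F$ over $K$ and, for every good $\pp$, every collision of $u$ at $\pp$ has its value in $A/\pp$.
\end{lemma}

\begin{proof}
By (b), the determinants $\Delta_\iota(x)\Delta_{\iota'}(y)-\Delta_{\iota'}(x)\Delta_\iota(y)$ with $\iota\neq\iota'$ are non-zero elements of $\overline A$. Each of them divides a non-zero element of $A$. Hence the set $\Sigma$ of good $\pp$ for which $\rho_\pp$ kills one of these determinants is finite.

Let $\pp\notin\Sigma$ be good, with residue field $\kappa$, and let $\lambda\in A$ be arbitrary. Two collisions of $x+\lambda y$ at $\pp$ would force a determinant to vanish under $\rho_\pp$. So there is at most one collision. The Galois group of $\kbar/\kappa$ permutes the $\pi_i$, and therefore preserves the set of values of collisions. This set has at most one element, so it lies in $\kappa$.

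Now let $\pp\in\Sigma$. Call $\iota$ \emph{forced} if $\rho_\pp$ kills both $\Delta_\iota(x)$ and $\Delta_\iota(y)$. Write $(x,y)=\varphi(z_0)$ with $\varphi\in\mathcal M_0$. The points $\pi_i(z_0)$ are distinct and, when $e>1$, the tangent vectors $\pi_i(\partial z_0)$ are non-zero. If $(i,j)$ is forced, then the reduction of $\varphi$ identifies $\pi_i(z_0)$ with another of these points, or its differential at $\pi_i(z_0)$ kills $\pi_i(\partial z_0)$. By \eqref{eq:immersion} we get $\pi_i(x)=\pi_i(y)=0$. So forced collisions have value zero. An index which is not forced is a collision for at most one residue class of $\lambda$ modulo $\pp$. As $\#I\leq d^2<\#(A/\pp)$, there is a residue class for which all collisions are forced.

By the Chinese remainder theorem, infinitely many $\lambda\in A$ lie in the chosen class for every $\pp\in\Sigma$. All but finitely many of them satisfy $\Delta_\iota(x+\lambda y)\neq0$ for all $\iota$, and then $F=K(x+\lambda y)$.
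\end{proof}

\subsection{Clearing denominators}

\begin{lemma}\label{lem:conductor}
Let $u$ be as in Lemma \ref{lem:collisions}. There are $a_1,\ldots,a_s\in A$, not necessarily distinct, such that
\[
(u-a_1)\cdots(u-a_s)\,y\in A[u].
\]
\end{lemma}

\begin{proof}
By (a), at each $v\in\mathcal V$ we have
\begin{equation}\label{eq:alternative}
|u|_v>1\qquad\text{or}\qquad\max(|u|_v,|y|_v)<1.
\end{equation}
At places above good primes $y$ is integral, because $y\in B$. Thus $y$ lies in every valuation ring of $F$ containing $A[u]$, so it is integral over $A[u]$. As $\Frac A[u]=F$, the quotient $M=A[u,y]/A[u]$ is a finitely generated torsion module over the one-dimensional noetherian domain $A[u]$. Its support is a finite set of maximal ideals. It suffices to show that every $\qq$ in the support contains an element $u-a$ with $a\in A$, for then a power of the product of these elements annihilates $M$.

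Let $\pp=\qq\cap A$, which is a maximal ideal. Suppose first that $\pp$ is not good. A valuation ring of $F$ dominating $A[u]_\qq$ gives a place $v\in\mathcal V$ with $|u|_v\leq1$. By \eqref{eq:alternative} we have $|u|_v<1$, so $u\in\qq$.

Suppose next that $\pp$ is good, with residue field $\kappa$. Embed $\kappa(\qq)$ into $\kbar$ over $\kappa$, and let $\alpha$ be the image of $u$. We must show that $\alpha\in\kappa$. If not, then $\alpha$ is not the value of a collision. Hence $u-\alpha$ is a unit in all factors of \eqref{eq:fibre} except at most one, and in that factor it generates the maximal ideal. Therefore $(B\otimes_A\kbar)/(u-\alpha)$ has dimension at most one over $\kbar$. Equivalently, $B/\qq B$ is spanned by $1$ over $\kappa(\qq)$. Since $B$ is finite over $A[1/N][u]$, Nakayama's lemma gives $B_\qq=A[u]_\qq$. Then $M_\qq=0$, contrary to the choice of $\qq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:origin}]
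By Lemmas \ref{lem:prepare} and \ref{lem:collisions}, we may suppose that the given point has been moved to $(u,y)$. The maps $(x,y)\mapsto(x,(x-a)y)$ with $a\in A$ are conjugates of $\mu$ by translations, so they are compositions of the permitted maps. By Lemma \ref{lem:conductor} they take us to a point $(u,Q(u))$ with $Q\in A[X]$. The map $\mu\circ\omega\circ\varepsilon_{-Q}$ sends this point to the origin.

Suppose now that $A=\ZZ$ and that $z_0$ has integral coordinates. Then every reachable point is integral, and the term $y^D$ can be left out in the proof of Lemma \ref{lem:prepare}. Up to the point $(u,Q(u))$ we have then used only $\omega$, $\mu$ and maps $\varepsilon_P$ with $\deg P\leq3$. The latter are compositions of the eight listed maps. Alternating $\mu$ with translations of the second coordinate, we also obtain
\[
(x,y)\mapsto(x,\ x^dy+b_{d-1}x^{d-1}+\dots+b_0)
\]
for all $b_0,\ldots,b_{d-1}\in\ZZ$. As $u$ is an algebraic integer of degree $d$, the element $u^dQ(u)$ is an integral linear combination of $1,u,\ldots,u^{d-1}$. So one of these maps sends $(u,Q(u))$ to $(u,0)$, and $\mu\circ\omega$ completes the contraction.
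\end{proof}

\section{Induction on the dimension}\label{section:induction}
By Lemma \ref{lem:ring}, a stable set cannot contain a point $(w,y)$ with $y\in R(w)$. We will reach a contradiction by producing a point for which $y\in\Frac A[w]$ and $R(w)$ is a field.

\subsection{Below the critical dimension}
The following easier statement needs only translations by integers. We will apply it to residue fields.

\begin{proposition}\label{prop:low}
Let $n\geq2$, let $F$ be a field with $\delta(F)\leq n-2$, and let $A\subset F$ be any subring. Then $(F^\times)^n$ has no non-empty $A$-stable subset.
\end{proposition}

\begin{proof}
We may take $A$ to be the image of $\ZZ$. Suppose that $z$ lies in an $A$-stable set $S$, and replace $F$ by $\Frac A[z]$. If $n=2$, then $F$ is finite, and Lemma \ref{lem:finite} shows that $S$ contains the origin. This is absurd.

Let $n\geq3$, and suppose the result known for $n-1$. Applying it to the projection of $S$, we see that $\delta(F)=n-2\geq1$. The prime field is perfect, so some of the generators $z_i$ form a separating transcendence basis of $F$. After a permutation, $F$ is therefore finite and separable over the fraction field of $A[z_1,\ldots,z_{n-2}]$. This ring is infinite. By Lemma \ref{lem:primitive}, after adding to $z_{n-1}$ a multiple of $z_n$ by an element of this ring, we have $z=(w,y)$ with $F=\Frac A[w]$.

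Every non-zero prime $\qq$ of $A[w]$ satisfies $\delta(\kappa(\qq))\leq n-3$. By Lemma \ref{lem:reduction} and the induction hypothesis, $R(w)$ has no non-zero prime ideal. So $R(w)=F$ contains $y$, which contradicts Lemma \ref{lem:ring}.
\end{proof}

\subsection{Exceptional primes}
It remains to treat the critical dimension.

\begin{proposition}\label{prop:critical}
Let $n\geq2$, let $A$ be a finitely generated domain of dimension $n-1$, and let $k$ be an algebraic closure of $\Frac A$. Then $(k^\times)^n$ has no non-empty $A$-stable subset.
\end{proposition}

Consider first $n=2$. Then $A$ contains a subring isomorphic to $\ZZ$ or to $\FF_p[t]$ over whose fraction field $k$ is algebraic. An $A$-stable set is preserved by all the maps in Theorem \ref{thm:origin}. If it were non-empty, it would contain the origin. So the proposition holds for $n=2$.

Until the end of its proof, we now suppose that $n\geq3$, that Proposition \ref{prop:critical} holds for $n-1$, and that $S\subset(k^\times)^n$ is a non-empty $A$-stable set. The new difficulty is that $\Spec A[w]\to\Spec A$ can contract divisors. The induction hypothesis says nothing about their residue fields.

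\begin{definition}[Exceptional primes]
Let $C\subset k$ be a finitely generated $A$-algebra, so that $\dim C=n-1$. A prime ideal $\qq$ of $C$ is \emph{exceptional} if $\dim C/\qq=n-2$ and $\kappa(\qq)$ is not algebraic over $\kappa(\qq\cap A)$.
\end{definition}

Exceptional primes have height one, and they have infinite index in $C$ because $n\geq3$. There are only finitely many of them. Indeed, $C[1/a]$ is finite over $A[1/a]$ for some non-zero $a\in A$, and every exceptional prime is minimal over $aC$. Finally, if $C\subset C'$ is a finite extension of such algebras, then a prime of $C'$ is exceptional if and only if its contraction to $C$ is exceptional.

\begin{lemma}\label{lem:exceptional}
Let $(w,y)\in S$. Every non-zero prime of $R(w)$ contracts to an exceptional prime of $A[w]$. Consequently, a non-zero element of $A[w]$ which lies in no exceptional prime is a unit of $R(w)$.
\end{lemma}

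\begin{proof}
Use the notation of Lemma \ref{lem:reduction}. Since $\qq\neq0$, we have $\dim A[w]/\qq\leq n-2$. Proposition \ref{prop:low}, applied in dimension $n-1$, shows that equality holds. If $\kappa(\qq)$ were algebraic over $\kappa(\pp)$, then $A/\pp$ would have dimension $n-2$, and we would contradict Proposition \ref{prop:critical} for $n-1$.
\end{proof}

\subsection{Normalising a point}
For $z\in S$ we write $C_z=A[z_1,\ldots,z_{n-2}]$. Let $U_z$ be the multiplicative set of non-zero elements of $C_z$ which lie in no exceptional prime. The non-zero primes of $U_z^{-1}C_z$ correspond to the exceptional primes of $C_z$, so this ring is semilocal of dimension at most one. The next two proofs use Nagata's substitution from the proof of Noether normalisation.

\begin{lemma}\label{lem:finite-projection}
There is a point $z\in S$ such that $A[z]$ is finite over $C_z$.
\end{lemma}

\begin{proof}
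Start with any $z=(w,y)\in S$. If $\qq$ is an exceptional prime of $A[w]$, then $\kappa(\qq)$ has transcendence degree at most $n-2$ over $\kappa(\qq\cap A)$. So the residues of $w_1,\ldots,w_{n-1}$ satisfy a non-zero polynomial over $\kappa(\qq\cap A)$. Take $E$ larger than the degrees of these finitely many polynomials, and replace $w_i$ by $w_i+w_{n-1}^{E^i}$ for $1\leq i\leq n-2$. This does not change $A[w]$. Afterwards $\kappa(\qq)$ is algebraic over $\kappa(\qq\cap C_z)$ for every exceptional prime $\qq$ of $A[w]$, so $\qq\cap C_z$ is exceptional. By Lemma \ref{lem:exceptional}, we now have $U_z\subset R(w)^\times$. The first $n-2$ coordinates will not change again, and we write $C=C_z$ and $U=U_z$.

Let $F=\Frac A[z]$, a finite extension of $\Frac C$. By the Krull--Akizuki theorem, only finitely many valuation rings $V\subsetneq F$ of $F$ contain $U^{-1}C$. Each is centred at an exceptional prime $\qq$ of $C$. The set of $r\in C$ for which $y+r$ lies in the maximal ideal of $V$ is empty or a coset of $\qq$. By Lemma \ref{lem:neumann}, some $r\in C$ avoids all these cosets. Then $(y+r)^{-1}$ lies in every $V$, so it is integral over $U^{-1}C$. Choose $c\in U$ such that $y'=c^2(y+r)^{-1}$ is integral over $C$. By Lemma \ref{lem:ring}, the point $(w,y')$ lies in $S$.

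Put $w'=(w_1,\ldots,w_{n-2},y')$, so that $(w',w_{n-1})\in S$. As $A[w']$ is finite over $C$, its exceptional primes contract to exceptional primes of $C$. Hence $U\subset R(w')^\times$. The argument of the previous paragraph now replaces $w_{n-1}$ by an element integral over $C$.
\end{proof}

\begin{lemma}\label{lem:separable}
There is a point $z\in S$ such that $B=A[z]$ is finite over $C_z$ and
\[
\dim\Omega_{\kappa(\fQ)/\kappa(\fQ\cap C_z)}\leq1
\]
for every prime $\fQ$ of $B$ which is zero or exceptional.
\end{lemma}

\begin{proof}
Start with $z$ as in Lemma \ref{lem:finite-projection}. We will modify $z$ by polynomial automorphisms, so that $B$ does not change, and we will keep $B$ finite over $C_z$. The inequality is then automatic when $\kappa(\fQ)$ has characteristic zero. Let $\mathcal Q$ be the finite set of the remaining primes under consideration. For $\fQ\in\mathcal Q$, the space $\Omega_\fQ=\Omega_{\kappa(\fQ)/A}$ is spanned by $dz_1,\ldots,dz_n$, and its dimension is at most $\delta(\kappa(\fQ))\leq n-1$.

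We arrange, by induction on $j=0,\ldots,n-2$, that for all $\fQ\in\mathcal Q$ the span $W_\fQ$ of $dz_1,\ldots,dz_j$ has dimension $\min(j,\dim\Omega_\fQ)$. The case $j=n-2$ proves the lemma. Suppose that the property holds for some $j<n-2$, and let $B_0=A[z_1,\ldots,z_{n-2},z_n]$.

Let $\fQ\in\mathcal Q$ satisfy $W_\fQ\neq\Omega_\fQ$, and let $p$ be the characteristic of $\kappa(\fQ)$. Consider the additive map $d\colon B_0\to\Omega_\fQ/W_\fQ$. If it is zero, then $d(z_{n-1}+r)\notin W_\fQ$ for every $r\in B_0$. If it is non-zero, then its image is infinite: the image is stable under multiplication by $p$-th powers of elements of $B_0$, and $B_0$ has infinite image in $\kappa(\fQ)$. In both cases, the set of $r\in B_0$ with $d(z_{n-1}+r)\in W_\fQ$ is empty or a coset of a subgroup of infinite index. By Lemma \ref{lem:neumann}, there is an $r\in B_0$ such that $u=z_{n-1}+r$ satisfies $du\notin W_\fQ$ whenever $W_\fQ\neq\Omega_\fQ$.

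Choose a monic equation for $u$ over $C_z$, and write its coefficients as polynomials in $z_1,\ldots,z_{n-2}$. Let $E$ exceed their degrees and be divisible by the characteristics of all $\kappa(\fQ)$ with $\fQ\in\mathcal Q$. Put $u'=u+z_{j+1}^E$, so that $du'=du$ in every $\Omega_\fQ$. Substituting $u=u'-z_{j+1}^E$ into the equation shows that $z_{j+1}$ is integral over
\[
A[z_1,\ldots,z_j,u',z_{j+2},\ldots,z_{n-2}].
\]
Hence $B$ is finite over this ring. Replace $z_{n-1}$ by $u'$, and then exchange the coordinates in positions $j+1$ and $n-1$. The new point lies in $S$ and has the required property for $j+1$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
Take $z$ as in Lemma \ref{lem:separable}. Write $B=A[z]$, $C=C_z$, $U=U_z$, $F=\Frac B$, and let $x,y$ be the last two coordinates of $z$. For a prime $\qq$ of $C$ which is zero or exceptional, put
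\[
B(\qq)=(B\otimes_C\kappa(\qq))_{\mathrm{red}}=\prod_{\fQ\cap C=\qq}\kappa(\fQ).
\]
Lemma \ref{lem:primitive} applies to each of these finitely many algebras. Hence the set of $r\in C$ for which $x+ry$ does not generate $B(\qq)$ over $\kappa(\qq)$ is a finite union of cosets of $\qq$. By Lemma \ref{lem:neumann}, we may replace $x$ by some $x+ry$ and suppose that $x$ generates every $B(\qq)$. For $\qq=0$ this says that $F=(\Frac C)(x)$.

The ring $U^{-1}C$ surjects onto the product of the residue fields of the exceptional primes of $C$. So there is a polynomial $Q$ over $U^{-1}C$ such that $y$ and $Q(x)$ have the same image in $B(\qq)$ for every exceptional $\qq$. Choose $c\in U$ such that $cQ$ has coefficients in $C$, and put
\[
y'=c^2(y-Q(x))+bx,
\]
where $b\in C$ lies in every exceptional prime of $C$. Then $y'$ belongs to $B$ and lies in every exceptional prime of $B$. There are infinitely many choices for $b$, so by Lemma \ref{lem:primitive} we can also ensure that $F=(\Frac C)(y')$.

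Let $w=(z_1,\ldots,z_{n-2},x)$. Since $A[w]$ is finite over $C$, Lemma \ref{lem:exceptional} gives $U\subset R(w)^\times$. By Lemma \ref{lem:ring}, the point $(w,y')$ lies in $S$. Exchanging its last two coordinates, we get
\[
(w',x)\in S,\qquad\text{where }w'=(z_1,\ldots,z_{n-2},y').
\]
The ring $B$ is finite over $A[w']$. Every exceptional prime of $A[w']$ thus lies under an exceptional prime of $B$, and so contains $y'$. But $y'$ is a coordinate of $w'$, and hence a unit of $R(w')$. By Lemma \ref{lem:exceptional}, the ring $R(w')$ has no non-zero prime. Therefore $R(w')=\Frac A[w']=F$ contains $x$. This contradicts Lemma \ref{lem:ring}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no-orbit}]
By Lemma \ref{lem:torus}, a well-defined orbit would be a non-empty $A$-stable subset of $(k^\times)^n$. Proposition \ref{prop:low} excludes this if $\delta(k)\leq n-2$, and Proposition \ref{prop:critical} excludes it if $\delta(k)=n-1$.
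\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
The first two maps generate $\GL_2(\ZZ)$, so $\Gamma=\Gamma_2(\ZZ)$. Suppose that every element of $\Gamma$ is a local isomorphism at $z\in\PP^2(\Qbar)$. For $\gamma,\gamma'\in\Gamma$, the map $\gamma'=(\gamma'\gamma)\circ\gamma^{-1}$ is then defined at $\gamma(z)$ and sends this point to $(\gamma'\gamma)(z)$. So $z$ has a well-defined orbit. As $\delta(\Qbar)=1$, this contradicts Theorem \ref{thm:no-orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:existence} shows that (i) implies (ii). Applying (ii) to a finite set of generators and their inverses gives (iii). If (i) fails, let $A\subset k$ be the ring generated by a transcendence basis of $k$ over its prime field. By Lemma \ref{lem:generation} and Theorem \ref{thm:no-orbit}, the group $\Gamma_n(A)$ violates (iii).
\end{proof}

\end{document}
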